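\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\cC}{\mathcal C}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\title[Ramsey numbers of squares of paths and cycles]{The Ramsey numbers of squares of paths and cycles: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $P_m^2$ and $C_m^2$ denote the squares of the path and the cycle on $m$ vertices, and let $R(H,H)$ denote the two-colour Ramsey number of $H$. We give a short proof that, for large $n$, this number is $9n-3$ for $P_{3n}^2$ and $P_{3n+1}^2$, is $9n+1$ for $P_{3n+2}^2$, and is $9n-2$ for $C_{3n}^2$.

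The values for paths are due to Allen, Mergoni Cecchelli, Roberts and Skokan. They state the value $9n-3$ for $C_{3n}^2$; an explicit colouring shows that this is too small.
\end{abstract}
\maketitle

\section{Introduction}

The Ramsey number $R(G,H)$ is the least $N$ for which every red--blue colouring of the edges of $K_N$ has a red $G$ or a blue $H$. We consider the case where $G=H$ is the square of a path or cycle, obtained by joining all pairs of vertices at distance two.

For paths and cycles themselves the Ramsey numbers are classical~\cite{GG,BE,Rosta}. For $P_{3n}^2$ and $C_{3n}^2$, a general construction of Burr~\cite{Burr} gives the lower bound $7n-2$. Gy\'arf\'as and S\'ark\"ozy~\cite{GS} showed that this is the right value if one asks only for $n$ disjoint triangles in a connected monochromatic subgraph. Squares of paths need more vertices: Allen, Brightwell and Skokan~\cite{ABS} found a colouring on about $9n$ vertices which avoids them, and Allen, Mergoni Cecchelli, Roberts and Skokan~\cite{AMRS} obtained a matching upper bound by a long case analysis. Our purpose is to give a short proof of their main theorem, with one value corrected.

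\begin{theorem}\label{thm:main}
For every sufficiently large $n$,
\begin{gather*}
R(P_{3n}^2,P_{3n}^2)=R(P_{3n+1}^2,P_{3n+1}^2)=9n-3,\qquad R(P_{3n+2}^2,P_{3n+2}^2)=9n+1,\\
R(C_{3n}^2,C_{3n}^2)=9n-2.
\end{gather*}
\end{theorem}

In~\cite{AMRS} the last value is given as $9n-3$. \emph{That statement is false}, as the following construction shows. Read indices modulo $4$, and let $c_i$ be blue for even $i$ and red for odd $i$. Given disjoint sets $A_0,A_1,A_2,A_3,Z$, we \emph{prescribe} a colour for every pair not contained in $Z$:
\begin{equation}\label{eq:pattern}
\begin{array}{c|cccc}
\text{pair}&\text{inside }A_i&(A_i,A_{i+1})&(A_i,A_{i+2})&(A_i,Z)\\ \hline
\text{colour}&c_i&c_i&c_{i+1}&c_{i+1}
\end{array}
\end{equation}
Let $H$ be one of the four graphs in the theorem, and put $h=\lfloor 2v(H)/3\rfloor$. Thus $h=2n+1$ for $P_{3n+2}^2$, and $h=2n$ otherwise. Take $|A_i|=h-1$ and $|Z|=n-1$ with the prescribed colours. Add a set $W$, joined to each $A_i$ in colour $c_i$, and colour the edges inside $Z\cup W$ arbitrarily. For paths we take $|W|=1$, which is the colouring of~\cite{ABS} as modified in~\cite{AMRS}. For the cycle one can take $|W|=2$. The step that fails in the sketch of the cycle case in the arXiv version of~\cite{AMRS} is its final claim, according to which a single edge in $W$ would force $|A_i|\le 2n-2$ for two values of $i$.

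\medskip

For the upper bounds we keep the plan of~\cite{AMRS}: prove a stability lemma for triangle components (a notion from~\cite{ABH}) in a reduced graph, and then examine nearly extremal colourings. In~\cite{AMRS}, following~\cite{ABS}, the reduced graph is cut into monochromatic cliques, which are grouped by triangle component. We instead use clusters that are regular with themselves, so that each vertex of the reduced graph carries a coloured loop. This device comes from work on books by Conlon~\cite{Conlon} and Conlon, Fox and Wigderson~\cite{CFW}. The groups of cliques become classes of vertices, and all edges between two red classes are blue.

The main saving is in the proof that no class has much more than $2/9$ of the vertices. In~\cite{AMRS} this takes an auxiliary Ramsey theorem for connected matchings, two weaker upper bounds, seven inequalities between class sizes and a nested case analysis. We prove it directly (Lemma~\ref{lem:size}) from K\"onig's theorem and linear programming duality. Duality is a familiar tool for tilings; see~\cite{LTWY} for a recent use in Ramsey theory. Two smaller savings come later. A random choice removes the need for a third colour in the reduced graph, and one switching argument, in the manner of Sauer and Spencer~\cite{SS}, handles all embeddings in the extremal case, for paths and cycles alike.

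Besides the overall plan, we owe to~\cite{AMRS} the idea of bounding the classes first, the observation that an oversized class produces a large bipartite graph of the other colour, the use of the component spanned by three classes, and the sorting of leftover vertices by their neighbourhoods. We use none of their results, and we do not discuss their second theorem, on graphs of small bandwidth.

\section{Notation, main lemmas and organisation}\label{sec:notation}

A \emph{looped graph} is a graph with a loop at every vertex, in which every edge is red or blue. Loops count as edges, and a vertex has the colour of its loop. A \emph{red triangle} is a multiset $uvw$ such that $uv$, $uw$ and $vw$ are red edges. In particular, if $u$ is red then $uuu$ is a red triangle, and so is $uuv$ for every red edge $uv$. The \emph{red (triangle) components} are the classes of the finest equivalence relation on red edges under which the edges of each red triangle are equivalent. A red triangle \emph{lies in} the component containing its edges. All definitions and lemmas apply equally with the colours exchanged.

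A \emph{tiling} is an assignment of non-negative weights to the triangles of a single component, such that each vertex has load at most $1$. Here the \emph{load} of a vertex is the total weight of the triangles containing it, counted with multiplicity. The \emph{size} of a tiling is its total weight, which is one third of the total load.

We first check the construction, where there are no loops and triangles have their usual meaning.

\begin{proof}[Proof of Theorem~\ref{thm:main}, lower bounds]
The construction has $4(h-1)+(n-1)+|W|$ vertices, one fewer than the value claimed. Shifting the indices exchanges the colours, so it is enough to exclude a blue copy of $H$.

No blue edge joins two of the sets $A_0,A_2,Z$. The blue edges avoiding these sets are those of $(A_1,A_3)$ and possibly one edge inside $W$, and they form no triangle. So each blue triangle meets exactly one of $A_0,A_2,Z$, which we call its \emph{type}. An edge of $(A_1,A_3)$ lies only in blue triangles of type $Z$. Hence the only edge which blue triangles of different types can share is the edge inside $W$.

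Suppose there is a blue $H$, and list the triangles formed by three consecutive vertices. Successive triangles share an edge, a different one each time. For a path, $W$ contains no edge, so the type never changes. For the cycle, the type changes at most once in a cyclic sequence, so again it never changes. The common type is not $Z$, since the list includes $n$ disjoint triangles. By symmetry, assume it is $A_0$. Then $V(H)\subseteq A_0\cup A_1\cup W$.

For a path, $V(H)\setminus A_0$ is independent in $H$, so it has at most $\lceil v(H)/3\rceil$ vertices. This gives $|A_0|\ge h$, a contradiction. For the cycle, $V(H)\setminus A_0$ has at least $n+1$ vertices and spans at most one edge of $H$. These vertices cut $C_{3n}$ into at least $n+1$ arcs, at most one of which has length less than $3$. The total length is then at least $3n+1$, a contradiction.
\end{proof}

Call a partition $(A_0,A_1,A_2,A_3,Z)$ of a $k$-vertex coloured graph \emph{$\alpha$-extremal} if each $|A_i|$ is within $\alpha k$ of $2k/9$, and all but at most $\alpha k^2$ of the pairs in~\eqref{eq:pattern} are edges of the prescribed colour. The stability lemma is as follows.

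\begin{lemma}\label{lem:stab}
For every $\alpha>0$ there is $\eps\in(0,1)$ with the following property. Let $G$ be a looped graph on $k\ge1/\eps$ vertices, each with at most $\eps k$ non-neighbours. Then $G$ has a tiling of size at least $(1+\eps)k/9$ or an $\alpha$-extremal partition.
\end{lemma}

Its proof occupies Sections~\ref{sec:setting}--\ref{sec:colours}. In Section~\ref{sec:reg} we transfer it to complete graphs.

\begin{lemma}\label{lem:transfer}
Let $\alpha>0$, let $n$ be sufficiently large, and let $N\ge 9n-3$. Every red--blue colouring of $K_N$ either contains monochromatic copies of both $C_{3n}^2$ and $C_{3n+3}^2$, or has an $\alpha$-extremal partition.
\end{lemma}

Section~\ref{sec:exact} deduces the upper bounds in Theorem~\ref{thm:main}.

\section{General setting and preliminary lemmas}\label{sec:setting}

Suppose Lemma~\ref{lem:stab} fails for some $\alpha$. Letting $\eps\to0$ gives a sequence of looped graphs $G$ with no $\alpha$-extremal partition. Write $V=V(G)$ and $|V|=9t$. Then $t\to\infty$, and
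\begin{center}
every vertex has $o(t)$ non-neighbours, and every tiling has size at most $(1+o(1))t$.
\end{center}
The error terms are uniform over vertices and components. We work with this sequence until the end of Section~\ref{sec:colours}.

For a set $X$ chosen in each graph of the sequence, put $\nm X=\lim|X|/t$. We need only finitely many such limits and case distinctions, and we pass to a subsequence for each without comment. \emph{Almost all} vertices means all but $o(t)$. A pair $(X,Y)$ of disjoint sets is \emph{almost red} if all but $o(t^2)$ pairs in $X\times Y$ are red edges.

A \emph{red class} is the set of vertices whose loops lie in a given red component. The red and blue classes partition $V$. We use three facts repeatedly.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A red edge $uv$ at a red vertex $u$ lies in the same component as the loop at $u$, because of the triangle $uuv$. Hence all edges between distinct red classes are blue.
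\item\label{F2} Consequently, if a red vertex is joined in red to both ends of a red edge, then its loop lies in the component of that edge.
\item\label{F3} If $X_1,X_2,X_3$ are pairwise almost red, a greedy choice gives $\min_i|X_i|-o(t)$ disjoint red triangles with one vertex in each set.
\end{enumerate}

\begin{lemma}\label{lem:cover}
For each component $\cC$ there is a function $f\colon V\to[0,\infty)$ such that
\begin{enumerate}[label=(\alph*)]
\item $f(u)+f(v)+f(w)\ge1$ for every triangle $uvw$ in $\cC$;
\item $\sum_v f(v)\le(1+o(1))t$;
\item $f$ is positive on at most $(3+o(1))t$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Take an optimal dual solution to the linear program for a largest tiling in $\cC$. Duality gives (a) and (b). By complementary slackness, every vertex with $f(v)>0$ has load $1$ in a largest tiling, which gives (c).
\end{proof}

We call such an $f$ a \emph{cover} of $\cC$. Note that $f(v)\ge1/3$ whenever the loop at $v$ lies in $\cC$.

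Given disjoint sets $Q_1,Q_2,\dots$, call an edge or triangle \emph{crossing} if its vertices lie in distinct sets $Q_i$.

\begin{lemma}\label{lem:cross}
Suppose that all crossing edges are red, and that the union $X$ of all but the two largest $Q_i$ has $\nm X>0$. Then all crossing edges lie in one component.
\end{lemma}
\begin{proof}
Every crossing edge lies in $\Omega(t)$ crossing triangles. So, given crossing edges $uv$ and $u'v'$, we can choose in turn common neighbours $x,y,z$ of $u'$ and $v'$ such that $uvx$, $vxy$ and $xyz$ are crossing triangles. Some $w\in\{x,y,z\}$ avoids the sets containing $u'$ and $v'$, and some other $w'\in\{x,y,z\}$ avoids the set containing $u'$. The triangles $uvx$, $vxy$, $xyz$, $ww'u'$, $wu'v'$ link the two edges.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $A$ be a subset of a red class, and let $(A,D)$ be almost red. If $\nm A=2$ and $\nm D\ge2$, then $D$ contains $o(t^2)$ red edges.
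\end{lemma}
\begin{proof}
Otherwise there are $\Omega(t^3)$ red triangles with one vertex in $A$ and two in $D$. Choose $\lfloor\mu t\rfloor$ disjoint ones, for a constant $0<\mu\le1/2$, and give them weight $1$. The uncovered parts of $A$ and $D$ satisfy $\nm{A'}=2-\mu$ and $\nm{D'}\ge1$. Greedily assign to almost every $x\in A'$ a red neighbour $v\in D'$, using no $v$ more than twice, and give $xxv$ weight $1/2$. By~\ref{F1} this is a tiling. Its size is $(1+\mu/2-o(1))t$, a contradiction.
\end{proof}

\section{The upper bound on the class size}\label{sec:size}

An oversized red class will give us a set $U$ of at least two thirds of the vertices, within which blue connectivity implies blue triangle connectivity. The covers then show that $U$ cannot be so large.

\begin{lemma}\label{lem:size}
Every class has at most $(2+o(1))t$ vertices.
\end{lemma}
\begin{proof}
Let $A$ be a largest class, say red, and suppose that $a:=\nm A>2$. Form the bipartite graph of red edges between $A$ and two copies of $V\setminus A$, and take a maximum matching, with $m$ edges. Give weight $1/2$ to $xxv$ for each matching edge $xv$ with $x\in A$, and weight $1/3$ to $xxx$ for each unmatched $x\in A$. This tiling has total load $|A|+m/2$, so $|A|+m/2\le(3+o(1))t$.

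By K\"onig's theorem the bipartite graph has a vertex cover of size $m$. Let $S\subseteq A$ consist of the vertices outside it, and let $U\subseteq V\setminus A$ consist of the vertices with a copy outside it. All edges between $S$ and $U$ are blue, and $|A\setminus S|+2|V\setminus(A\cup U)|\le m$. With $s:=\nm S$, we obtain
\begin{equation}\label{eq:konig}
\nm U\ge6+\frac{a-s}2\ge6\qquad\text{and}\qquad a\le2+\frac s3,
\end{equation}
where the second statement follows from the first and $\nm U\le9-a$. In particular $s>0$.

Call the vertex sets of the connected components of the blue graph on $U$ \emph{blocks}. Edges between distinct blocks are red. Any three vertices of $U$ have a common blue neighbour in $S$, so the blue edges of a block $K$, including loops, lie in a single triangle component. Let $g_K$ be a cover of this component, or $g_K=0$ if $K$ has no blue edge.

If $U$ has red vertices, choose one, $p$, for which the value $g_K(p)$ in its own block $K$ is least. Delete the $o(t)$ non-neighbours of $p$ from $S$, from $U$ and from the blocks, and let $P$ be the set of vertices of $U$ in the class of $p$. If $U$ has no red vertex, put $P=\emptyset$. For each block $K$ let $Q_K=K\setminus P$.

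Every red vertex of $U\setminus P$ is joined to $p$ in blue, and so lies in the block of $p$. For every other block, $Q_K$ is contained in one blue class. By the choice of $A$,
\begin{equation}\label{eq:allbutone}
|Q_K|\le|A|\quad\text{for all but at most one block }K.
\end{equation}

\begin{claim}\label{cl:block}
For each block $K$, one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\nm{Q_K}\le3-s$.
\item After ignoring $o(t)$ vertices, $g_K(v)+g_K(w)\ge1$ for every blue edge $vw$ in $K$, and $g_K\ge1/2$ on $Q_K$.
\end{enumerate}
In particular, $\nm{Q_K}\le\max(2,3-s)<3$.
\end{claim}
\begin{proof}
First, $g_K(v)>0$ for every $v\in Q_K$. For blue $v$ this follows from the triangle $vvv$. If $v$ is red and $g_K(v)=0$, then $g_K(p)=0$ too. But $vpx$ is a blue triangle for almost all $x\in A$, so $g_K\ge1$ on almost all of $A$, contrary to Lemma~\ref{lem:cover}(b).

If $g_K$ is also positive throughout $S$, then Lemma~\ref{lem:cover}(c) gives (i). Otherwise take $x\in S$ with $g_K(x)=0$, and ignore its non-neighbours. Each remaining blue edge $vw$ of $K$ forms a blue triangle with $x$, so $g_K(v)+g_K(w)\ge1$. For $v\in Q_K$, apply this with $w=v$ if $v$ is blue and with $w=p$ if $v$ is red. In both cases $g_K(w)\le g_K(v)$, so $g_K(v)\ge1/2$.
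\end{proof}

Some red component $\cC$ contains the loops of $P$ and all triangles which are crossing for the sets $Q_K$. Indeed, if $p$ exists, then two vertices of any crossing triangle lie outside its block, and~\ref{F2} applies. Otherwise the sets $Q_K$ partition $U$, and Lemma~\ref{lem:cross} applies because $\nm U\ge6$ and each $\nm{Q_K}<3$.

Let $f$ be a cover of $\cC$. It vanishes on at least $(3-o(1))t$ vertices of $U$, none of them in $P$. By Claim~\ref{cl:block} these include adjacent vertices $u\in Q_K$ and $v\in Q_L$ with $K\ne L$. Put $D=U\setminus(Q_K\cup Q_L)$, and let $w\in D$ be a common neighbour of $u$ and $v$. If $w\notin P$, then $uvw$ is crossing. If $w\in P$, then $w$ lies outside $K$ or outside $L$, so $wwu$ or $wwv$ is a triangle in $\cC$. Either way $f(w)\ge1/2$. Hence $\nm D\le2$, and
\begin{equation}\label{eq:squeeze}
6+\frac{a-s}2\le\nm U\le2+\nm{Q_K}+\nm{Q_L}.
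\end{equation}

If $s<1$, the right side is at most $2+(3-s)+a$, by Claim~\ref{cl:block} and~\eqref{eq:allbutone}. This gives $a\ge2+s$, contradicting~\eqref{eq:konig}.

If $s\ge1$, the right side is at most $6$. So equality holds throughout, and we have $s=a>2$ and $\nm{Q_K}=\nm{Q_L}=\nm D=2$. Thus $K$ satisfies (ii), and the value $1/2$ on $Q_K$ accounts for all but $o(t)$ of the sum of $g_K$. It follows that $g_K<2/3$ on almost all of $Q_K$ and $g_K<1/3$ on almost all of $D$. By (ii), the pair $(Q_K,D)$ is almost red. The same holds for $(Q_L,D)$. Now~\ref{F3} gives $(2-o(1))t$ disjoint red triangles across $Q_K,Q_L,D$. Each is crossing or meets $P$, so they all lie in $\cC$, a contradiction.
\end{proof}

\section{The colours of edges}\label{sec:colours}

With the classes bounded, we can find the pattern~\eqref{eq:pattern}.

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Let $B$ be the set of blue vertices. By symmetry we may assume $\nm B\ge9/2$. By Lemmas~\ref{lem:size} and~\ref{lem:cross}, the edges between distinct blue classes lie in one red component $\cC$. Let $R_0$ be the set, possibly empty, of vertices whose loops lie in $\cC$, and let $Y$ be the set of all other red vertices.

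\begin{claim}\label{cl:Y}
We have $\nm Y\ge3$.
\end{claim}
\begin{proof}
Suppose that $\nm{B\cup R_0}>6$, and let $f$ be a cover of $\cC$. As $f\ge1/3$ on $R_0$, it vanishes on at least $3t$ vertices of $B$, and so at both ends of some edge between two blue classes. Let $B'$ be the union of the other blue classes. Then $\nm{B'}\ge1/2$, and $f\ge1$ on almost all of $B'$. Hence $3\nm{B'}+\nm{R_0}\le3$, so $\nm{B'}+\nm{R_0}\le2$. Adding the two remaining classes gives $\nm{B\cup R_0}\le6$, a contradiction.
\end{proof}

By~\ref{F2}, no $y\in Y$ is joined in red to both ends of an edge between two blue classes. So there is a blue class $T(y)$ such that $y$ is joined in blue to almost all of $B\setminus T(y)$: take the class of any red neighbour of $y$ in $B$, if there is one.

By Claim~\ref{cl:Y} and Lemma~\ref{lem:size}, each $y\in Y$ has a neighbour $y'\in Y$ in another class. For any such edge $yy'$, the common blue neighbours of $y$ and $y'$ in $B$ lie in one class $T(yy')$, namely that of the component of $yy'$. Thus $T(y)$, $T(y')$ and $T(yy')$ contain almost all of $B$. Since $\nm B\ge9/2$, these classes are distinct, and each has at least $(1/2-o(1))t$ vertices. They are therefore always the same three classes $B_1,B_2,B_3$, in some order. Moreover $y'$ is joined in blue to almost all of $T(y)$, where $y$ and $y'$ have no common blue neighbour. So $y$ is joined in red to almost all of $T(y)$.

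Put $Y_i=\{y\in Y:T(y)=B_i\}$. We have shown that
\begin{equation}\label{eq:types}
(Y_i,B_i)\text{ is almost red, and }(Y_i,B_j)\text{ is almost blue for }j\ne i.
\end{equation}
We have also shown that adjacent vertices of $Y_i$ lie in the same class. After discarding $o(t)$ vertices from $Y$, we may assume that each $Y_i$ is contained in a class, so $\nm{Y_i}\le2$.

\begin{claim}\label{cl:sizes}
The indices can be chosen so that $\nm{B_1}=\nm{B_2}=\nm{Y_1}=\nm{Y_2}=2$, the set $Z:=B_3\cup R_0$ has $\nm Z=1$, and $(B_1,Z)$ and $(B_2,Z)$ are almost red.
\end{claim}
\begin{proof}
\underline{Case 1}: two red classes contain almost all red vertices.

By Claim~\ref{cl:Y} neither of them is $R_0$, so $\nm{R_0}=0$ and $\nm Y\le4$. Let $B_3$ be the smallest $B_i$. Then $\nm{B_3}\le1$ by~\ref{F3}. Since $\nm V=9$, we get $\nm Y=4$, $\nm{B_1}=\nm{B_2}=2$ and $\nm{B_3}=1$. By Lemma~\ref{lem:tight}, applied in blue to $(B_1,Y\setminus Y_1)$, the set $Y\setminus Y_1$ contains $o(t^2)$ blue edges. So almost all of it lies in one of the two red classes, which gives $\nm{Y_1}=2$. Likewise $\nm{Y_2}=2$. The colours follow from~\ref{F1}.

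\smallskip
\underline{Case 2}: no two red classes contain almost all red vertices.

By Lemma~\ref{lem:cross}, the edges between distinct red classes lie in one blue component $\cC'$. So $T(yy')$ is always the class of $\cC'$; call it $B_3$. Then $Y_3=\emptyset$, and Claim~\ref{cl:Y} shows that $Y_1$ and $Y_2$ lie in different classes and that $\nm{Y_1},\nm{Y_2}\ge1$.

The sets $Y_1,Y_2,Z$ are pairwise almost blue. If $\nm Z>1$, choose $X\subseteq B_3$ with $0<\nm X\le\nm Z-1$. Take $(1-o(1))t$ disjoint blue triangles across $Y_1,Y_2,Z\setminus X$, and give weight $1/3$ to $xxx$ for each $x\in X$. This tiling in $\cC'$ is too large. So $\nm Z\le1$, and $\nm V=9$ forces all the stated sizes.

Almost every $b\in B_1$ has a blue neighbour $y\in Y_2$. By~\ref{F2} and $b\notin B_3$, no neighbour of $y$ in $R_0$ is joined to $b$ in blue. Hence $(B_1,R_0)$ is almost red, and so is $(B_1,Z)$. The argument for $B_2$ is the same.
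\end{proof}

Set $(A_0,A_1,A_2,A_3)=(B_1,Y_2,B_2,Y_1)$. By Lemma~\ref{lem:size}, $Y_1$ and $Y_2$ lie in different classes. So~\ref{F1}, \eqref{eq:types} and Claim~\ref{cl:sizes} show that all but $o(t^2)$ pairs between the sets $A_0,\dots,A_3,Z$ are edges of the prescribed colour. Lemma~\ref{lem:tight}, applied to $(A_i,A_{i+1})$ in colour $c_i$, shows the same inside $A_{i+1}$. Adding the remaining $o(t)$ vertices to $Z$ gives an $\alpha$-extremal partition for large $t$. This contradicts the choice of the sequence.
\end{proof}

\section{Regularity Method: proof of Lemma~\ref{lem:transfer}}\label{sec:reg}

For vertex sets $X$ and $Y$ in a graph, not necessarily disjoint, the \emph{density} $d(X,Y)$ is the proportion of pairs in $X\times Y$ which are edges. The pair $(X,Y)$ is \emph{$\eta$-regular} if $|d(X',Y')-d(X,Y)|\le\eta$ for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\eta|X|$ and $|Y'|\ge\eta|Y|$. We quote two general results. The first is a form of Szemer\'edi's Regularity Lemma.

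\begin{lemma}[{\cite[Lemma~2.1]{CFW}}]\label{lem:reg}
For all $\eta>0$ and $k_0$ there is $k_1$ such that every sufficiently large graph has a vertex partition $V_1,\dots,V_k$, with $k_0\le k\le k_1$ and part sizes differing by at most one, satisfying the following. For each $i$, the pair $(V_i,V_i)$ is $\eta$-regular, and $(V_i,V_j)$ is $\eta$-regular for all but at most $\eta k$ values of $j$.
\end{lemma}

The second is the consequence of the Blow-up Lemma~\cite{KSS} which is also used in~\cite{AMRS}. It is part (i) of the Embedding Lemma of~\cite{ABH}, applied to the spanning subgraph formed by the given regular pairs.

\begin{lemma}[\cite{ABH}]\label{lem:embed}
For every $d>0$, every sufficiently small $\eta>0$ and every $m_1$, the following holds for large $N$. In an $N$-vertex graph, let $U_1,\dots,U_m$, with $m\le m_1$, be disjoint sets of equal size containing all but at most $\eta N$ vertices. Let $F$ be a simple graph on $[m]$ such that $(U_i,U_j)$ is $\eta$-regular with density at least $d$ for each $ij\in E(F)$. If some triangle component of $F$ contains $r$ disjoint triangles, then the graph contains $C_{3\ell}^2$ for every positive integer $\ell\le(1-d)rN/m$.
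\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $\beta=\alpha/10$, and let $\eps$ be given by Lemma~\ref{lem:stab} for $\beta$. Put $d=\min(\beta,\eps)/10$ and $q=\lceil18/\eps\rceil$. Choose $\eta$ small and $k_0$ large in terms of these constants, and apply Lemma~\ref{lem:reg} to the red graph.

Define a looped graph $G$ on $[k]$ whose edges are the $\eta$-regular pairs, including those with $i=j$. Colour an edge red if its red density exceeds $1-2d$, and blue if that density is below $2d$. Call the other edges \emph{mixed}, and colour them by independent fair coin tosses. If a partition of $[k]$ into five sets prescribes colours for at least $4\beta k^2$ mixed edges, then by Hoeffding's inequality it is $\beta$-extremal with probability at most $e^{-\beta k^2/2}<5^{-k}$. So we can fix the colouring so that no such partition is $\beta$-extremal. Now apply Lemma~\ref{lem:stab}.

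Suppose that $G$ has a $\beta$-extremal partition. At most $5\beta k^2$ of the pairs with a prescribed colour are missing, mixed or of the other colour. Replace each vertex $i$ by $V_i$. The number of edges of $K_N$ which violate~\eqref{eq:pattern} is then at most $(k+5\beta k^2+dk^2)\lceil N/k\rceil^2\le\alpha N^2$, and we have an $\alpha$-extremal partition.

Suppose instead that some component $\cC$, say red, has a tiling of size at least $(1+\eps)k/9$. The linear program has $k$ load constraints, so we may choose the tiling with at most $k$ non-zero weights. Put $m=qk$, and take $q$ disjoint \emph{pieces} of size $\lfloor N/m\rfloor$ in each $V_i$. Let $F$ be the graph joining two distinct pieces, in $V_i$ and $V_j$, whenever $ij$ is a red edge or loop of $G$. Such pieces form a $2q\eta$-regular pair of red density at least $d$.

A \emph{lift} of a red edge or triangle of $G$ is obtained by replacing its vertices, with multiplicity, by distinct pieces of the corresponding parts. Since $q\ge3$, every lift of an edge of a triangle extends to a lift of that triangle. Any two lifts of one triangle are linked by changing one piece at a time. So all lifts of triangles in $\cC$ lie in one triangle component of $F$.

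For each triangle of weight $w$, take $\lfloor qw\rfloor$ lifts. As the loads are at most $1$, all these lifts can be chosen disjoint. Their number is at least $q(1+\eps)k/9-k\ge(1+\eps/2)m/9$. Lemma~\ref{lem:embed} gives a red $C_{3\ell}^2$ for every $\ell\le(1-d)(1+\eps/2)N/9$, and in particular for $\ell=n$ and $\ell=n+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{thm:main}, upper bounds]
Let $H$ be one of the four graphs, let $N$ be the value claimed for it, and suppose that some colouring of $K_N$ has no monochromatic $H$. Since $H$ is a subgraph of $C_{3n}^2$ or $C_{3n+3}^2$, Lemma~\ref{lem:transfer} gives a $10^{-7}$-extremal partition. Call an edge \emph{wrong} if it violates~\eqref{eq:pattern}. Move every vertex on more than $n/100$ wrong edges into a new set $E$, and call the remaining sets $A_0,\dots,A_3,Z$ the \emph{parts}. Then
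\[|E|\le n/100,\qquad |A_i|\ge1.9n,\qquad |Z|\ge0.9n.\]

A \emph{plan} in colour $c$ is an injection $\phi\colon V(H)\to V(K_N)$ with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Each edge of $H$ with neither end mapped to $E$ goes to a pair with prescribed colour $c$.
\item\label{P2} Each edge of $H$ with both ends mapped to $E$ goes to an edge of colour $c$.
\item\label{P3} If $\phi(x)$ lies in a part $X$, then at least $|X|/4$ vertices of $X$ are joined in colour $c$ to all of $\phi(N_H(x))\cap E$.
\end{enumerate}

\begin{claim}\label{cl:plan}
There is no plan.
\end{claim}
\begin{proof}
Take a plan $\phi$ in colour $c$ which maps as few edges as possible to the other colour. There is at least one such edge, and by~\ref{P2} it has an end $x$ with $v=\phi(x)$ in a part $X$. Since $\Delta(H)\le4$, properties~\ref{P1} and~\ref{P3} give at least $|X|/4-4(n/100+1)>n/10$ vertices $w\in X$ joined in colour $c$ to all of $\phi(N_H(x))$.

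Let $E'$ consist of $E$ and the vertices joined to $v$ by wrong edges. At most $4|E'|\le8n/100$ vertices of $H$ have a neighbour mapped to $E'$, so we can choose $w$ as above which is not the image of any of them. Exchange $v$ and $w$. The result is again a plan. All edges at $x$ now have colour $c$, and by~\ref{P1} so do all edges at the former preimage of $w$, if there is one. No other edge has changed, which contradicts minimality.
\end{proof}

Say that $v\in E$ \emph{agrees} with $A_i$ if at least three quarters of its edges to $A_i$ have colour $c_i$. Define the following sets.
\begin{itemize}
\item $W$ consists of the vertices of $E$ which agree with all four $A_i$.
\item $Z^+$ consists of $Z$ and the vertices of $E$ which agree with none.
\item $A_i^+$ consists of $A_i$ and the vertices of $E$ which agree with $A_i$ but not with $A_{i+1}$.
\end{itemize}
Together they contain every vertex. A vertex of $A_i^+\cap E$ is joined in colour $c_i$ to at least a quarter of each of $A_i$ and $A_{i+1}$. A vertex of $Z^+\cap E$ is joined in red to at least a quarter of each of $A_0$ and $A_2$. Any three or fewer vertices of $W$ have at least $|A_i|/4$ common neighbours in $A_i$ in colour $c_i$.

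We describe plans by words, read along the path or cycle. A letter naming a part stands for a new vertex of that part, and exponents denote repetition.

\begin{claim}\label{cl:plus}
We have $|A_i^+|\le h-1$ for each $i$, and $|Z^+|\le n-1$.
\end{claim}
\begin{proof}
The word $A_{i+1}A_iA_iA_{i+1}A_iA_i\cdots$ of length $v(H)$ has $h$ letters $A_i$ and at most $n+1$ letters $A_{i+1}$. If $|A_i^+|\ge h$, fill the positions marked $A_i$ from $A_i^+$, keeping the at most $n/100$ vertices of $E$ at distance at least $5$ from each other. This is a plan in colour $c_i$. Similarly, the word $A_0A_2ZA_0A_2Z\cdots$ of length $v(H)$ has $n$ letters $Z$, and gives a red plan if $|Z^+|\ge n$.
\end{proof}

Hence $|W|\ge N-4(h-1)-(n-1)$. This bound is $2$ for the paths and $3$ for the cycle.

If $H$ is the square of a path, take an edge $uv$ in $W$, of colour $c_i$ say. The word $A_i^{\,r}\,u\,v\,A_{i+2}^{\,r'}$, with $r+r'=v(H)-2$ and $|r-r'|\le1$, is a plan. This contradicts Claim~\ref{cl:plan}.

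Finally, let $H=C_{3n}^2$. Among three vertices of $W$ there are edges $uv$ and $vw$ of the same colour $c$. For each of the two indices $i$ with $c_i=c$, consider the cyclic word
\[u\,v\,A_i\,w\,A_iA_i\,(A_{i+1}A_iA_i)^{n-2}.\]
It has length $3n$ and contains $2n-1$ letters $A_i$. If $|A_i^+|\ge2n-1$, we obtain a plan by filling it as in Claim~\ref{cl:plus}, keeping the vertices of $A_i^+\cap E$ at distance at least $5$ from $u,v,w$ as well. So $|A_i^+|\le2n-2$ for these two indices, and the count improves to $|W|\ge5$.

Label five vertices of $W$ by $1,\dots,5$. In the cyclic list of edges $12,34,51,23,45$, successive edges are disjoint, and the colours cannot alternate. So $W$ contains disjoint edges $xy$ and $x'y'$ of the same colour $c_j$. The cyclic word $x\,y\,A_j^{\,r}\,x'\,y'\,A_{j+2}^{\,r'}$, with $r+r'=3n-4$ and $|r-r'|\le1$, is a plan. This contradicts Claim~\ref{cl:plan} and completes the proof.
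\end{proof}

\end{document}
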